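\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[breaklinks,colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setenumerate[1]{label=\normalfont(\arabic{enumi}),leftmargin=25pt}
\setdescription{font=\sffamily,itemsep=0pt,leftmargin=8pt,listparindent=\parindent}
\numberwithin{equation}{section}
\newcommand*{\Pic}{\operatorname{Pic}}
\newcommand*{\Ext}{\operatorname{Ext}}
\newcommand*{\Hom}{\operatorname{Hom}}
\newcommand*{\Bun}{\operatorname{Bun}}
\newcommand*{\ad}{\operatorname{ad}}
\newcommand*{\ZZ}{\mathbb Z}
\newcommand*{\RR}{\mathbb R}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\PP}{\mathbb P}
\newcommand*{\cO}{\mathcal O}
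\newcommand*{\cI}{\mathcal I}
\newcommand*{\cU}{\mathcal U}

\title{Ulrich complexity of Mori dream surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On a smooth Mori dream surface, all but finitely many ample divisors are shown to admit a special Ulrich bundle of rank $2$. Those admitting an Ulrich line bundle are the ample members of finitely many cosets of rank at most $2$. The first result is deduced from an existence theorem on arbitrary surfaces, which allows polarizations with arbitrarily large $h^1$. We also answer a question of Cho: on a primary Burniat surface, his Ulrich bundle and that of Casnati lie in one irreducible component of the moduli space.
\end{abstract}
\maketitle

\section{Introduction}

A Mori dream surface is, for us, a smooth complex projective surface with $q=0$ and finitely generated Cox ring. Such surfaces may have any Picard number. They include the del Pezzo surfaces, the toric surfaces, and many surfaces of general type with $p_g=0$, among them the Burniat surfaces. See \cite{HK} for the general theory and \cite{KL} for the examples with $p_g=0$.

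Let $H$ be an ample divisor on a smooth projective surface $X$. A nonzero vector bundle $\mathcal E$ is \emph{Ulrich} with respect to $H$ if
\[
 H^p(\mathcal E(-H))=H^p(\mathcal E(-2H))=0\quad\text{for all }p .
\]
The least rank of such a bundle is the \emph{Ulrich complexity} of $(X,H)$. An Ulrich bundle of rank $2$ is \emph{special} if its determinant is $K_X+3H$. For very ample $H$, it expresses the Chow form of $X$ as a linear Pfaffian \cite[\S3]{ES}. Eisenbud and Schreyer \cite{ES} asked whether Ulrich bundles always exist. For surfaces this is true in positive characteristic \cite{Pine}, but Anghel \cite{Anghel} found complex counterexamples. It remains to decide which polarizations of a given complex surface admit an Ulrich bundle, and of which rank.

In \cite{Cho}, Cho computed the cohomology of all divisors on a primary Burniat surface and deduced that no polarization admits an Ulrich line bundle. Anghel and Chindea \cite{AC} showed that every very ample divisor on that surface admits an Ulrich bundle of rank $2$. For a general surface, Coskun and Huizenga \cite[Theorem~1.2]{CH} obtained rank $2$ for $mH$ when $m$ is large depending on $H$. This treats one ray of the ample cone at a time and gives no information on primitive classes. Our main result treats the whole cone.

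\begin{theorem}\label{thm: main}
Let $X$ be a Mori dream surface.
\begin{enumerate}
 \item All but finitely many ample $H\in\Pic X$ admit a special Ulrich bundle of rank $2$.
 \item The ample divisors which admit an Ulrich line bundle are exactly the ample members of a finite union of sets of the form $\{D\}$, $D+\ZZ\Phi$, or $D+\ZZ\Phi+\ZZ\Phi'$, where $\Phi,\Phi'$ are fibres of fibrations of $X$.
\end{enumerate}
Thus, with finitely many exceptions, the Ulrich complexity is $1$ on these cosets and $2$ elsewhere.
\end{theorem}

Exceptions in (1) do occur: a very general surface of degree at least $16$ in $\PP^3$ is a Mori dream surface which is not a linear Pfaffian \cite[\S7]{Beauville}.

Part (1) follows from a theorem about all surfaces. Call a fibration with fibre $\Phi$ \emph{extremal} if the components of its fibres span the hyperplane $\Phi^\perp\subset N^1(X)_\RR$.

\begin{theorem}[see Propositions~\ref{prop: fibres} and \ref{prop: limits}]\label{thm: general}
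Let $X$ be any smooth complex projective surface.
\begin{enumerate}
 \item Let $\Phi$ be a fibre of a fibration of $X$, and let $H_0$ be ample. For $n\gg0$, every divisor numerically equivalent to $H_0+n\Phi$ admits a special Ulrich bundle of rank $2$.
 \item Let $H_1,H_2,\dots$ be numerically distinct ample divisors, none of which admits such a bundle. If the rays they span converge to the ray of a class $\xi$, then $\xi^2=0$, and $\xi$ is not proportional to the fibre of an extremal fibration.
\end{enumerate}
\end{theorem}

Statements like (1) were known for particular fibrations, such as geometrically ruled surfaces \cite{ACM} and Weierstrass fibrations \cite{MP,Lopez}. Here the genus, the base and the singular fibres are arbitrary. The general constructions of Casnati \cite{Casnati,Casnati2} assume $h^1(H)=0$, and for $p_g=q=0$ extensions of his shape cannot work otherwise \cite{AC}. In Theorem~\ref{thm: general}\,(1), both $h^1(H)$ and $(K_X.H)/H^2$ can be arbitrarily large, even on rational surfaces (Example~\ref{ex: special}).

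As in \cite{CH}, we start from a bundle without higher cohomology, remove its sections by elementary modifications, and deform the result to a vector bundle. The difficulty is to find the first bundle when $H$ is close to the boundary of the nef cone, where Serre vanishing fails on account of the curves of small $H$-degree. We show that degree one on these curves is already enough for a general bundle of determinant $K_X+H$ to have no $H^1$ on them, whatever their multiplicities are.

Finally, we answer the question raised in \cite[Remark~5.7]{Cho}.

\begin{theorem}[see Theorem~\ref{thm: Burniat}]
On a primary Burniat surface polarized by $3K_X$, the rank $2$ Ulrich bundles of Cho and of Casnati are smooth points of the same $53$-dimensional irreducible component of the moduli space of Ulrich bundles.
\end{theorem}

\subsection*{Notations and Conventions}\
\begin{enumerate}
 \item $X$ is a smooth connected projective surface over $\CC$, $K=K_X$, and $A$ is a fixed very ample divisor. Numerical equivalence is written $\equiv$, and $[D]$ is the numerical class of $D$.
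 \item A \emph{fibration} is a morphism with connected fibres onto a smooth curve. Fibres are scheme-theoretic. A curve is \emph{vertical} if it lies in a fibre.
 \item A subscript $0$ on $\Hom$ or $\Ext$ denotes the traceless part. For a vector bundle $F$, the bundle of traceless endomorphisms is $\ad F$.
 \item A sheaf is \emph{cohomologically trivial} if all its cohomology groups vanish. An ample divisor $H$ is \emph{admissible} if there is a cohomologically trivial vector bundle $F$ of rank $2$ with $\det F=K+H$. Since $F(-H)\simeq F^\vee(K)$, Serre duality shows that this happens exactly when $F(H)$ is a special Ulrich bundle.
\end{enumerate}

\section{Bundles on fibres and on exceptional curves}\label{sec: curves}

In this section $Z$ is a nonzero effective divisor on $X$, possibly reducible and non-reduced. The first lemma uses the Abel map in the manner of Nagy and N\'emethi \cite[\S5]{NN}, who studied general line bundles on resolutions of surface singularities. We give the proof, since we also need it for fibres.

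\begin{lemma}\label{lem: Abel}
Let $L$ be a line bundle on $Z$ with $\chi(L\vert_Y)\geq0$ for all divisors $0<Y\leq Z$. Then $H^1(Z,L\otimes P)=0$ for general $P\in\Pic^0Z$.
\end{lemma}
\begin{proof}
Put $L'=L\otimes P$ and suppose $H^1(Z,L')\neq0$. Choose $Y\leq Z$ minimal with $H^1(Y,L')\neq0$. By duality, the line bundle $M=\omega_Y\otimes L'^{-1}$ on $Y$ has a nonzero section $s$. If $s$ vanished on a reduced component $E$ of $Y$, it would come from a section of
\[
 M(-E)\vert_{Y-E}=\omega_{Y-E}\otimes L'^{-1},
\]
contrary to minimality. As $Y$ has no embedded points, $s$ defines an effective Cartier divisor $D$ on $Y$, possibly empty. Also $\chi(M)=-\chi(L\vert_Y)\leq0$, so $H^1(M)\neq0$.

The effective Cartier divisors on $Y$ of a given degree form a scheme of finite type, which is smooth because $H^1(\cO_D(D))=0$. The differential at $D$ of its Abel map to $\Pic Y$ is the connecting map $H^0(\cO_D(D))\to H^1(\cO_Y)$, whose cokernel is $H^1(M)$. Thus $M$ is a critical value. By generic smoothness, the critical values in each component of $\Pic Y$ lie in a proper closed subset.

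The restriction $\Pic^0Z\to\Pic^0Y$ is surjective, since $H^1(\cO_Z)\to H^1(\cO_Y)$ is. Hence each of the finitely many $Y$ excludes only a proper closed subset of $\Pic^0Z$.
\end{proof}

For a line bundle $\Lambda$ on $Z$, let $\Bun(Z,\Lambda)$ be the stack of rank $2$ bundles $G$ on $Z$ with an isomorphism $\det G\simeq\Lambda$. It is smooth because $\dim Z=1$. It is also irreducible. Indeed, a general section of $G(mA)$ vanishes nowhere for $m\gg0$. So any two such bundles are extensions of $\Lambda(mA)$ by $\cO_Z(-mA)$ for a common $m$, and these extensions are parametrized by a vector space.

\begin{proposition}\label{prop: curves}
Let $H$ be ample, and assume that the intersection matrix of the components of $Z$ is negative semidefinite. Then the condition $H^1(G)\neq0$ defines a proper closed subset of $\Bun(Z,(K+H)\vert_Z)$. If $Z$ is a smooth fibre of a fibration, this subset has codimension at least $2$.
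\end{proposition}
\begin{proof}
Choose a line bundle $L$ on $Z$ of degree $\lfloor\frac12(K+H\mathbin.E)\rfloor$ on each reduced component $E$. This is possible using Cartier divisors cut out transversally at general points of the components. Let $L'=\cO_Z(K+H)\otimes L^{-1}$. Since $(H.E)\geq1$, both $L$ and $L'$ have degree at least $\frac12(K.E)$ on $E$. For $0<Y\leq Z$ we obtain
\[
 \chi(L\vert_Y)\geq\tfrac12(K.Y)-\tfrac12(K+Y\mathbin.Y)=-\tfrac12Y^2\geq0,
\]
and likewise for $L'$. By Lemma~\ref{lem: Abel}, the bundle $(L\otimes P)\oplus(L'\otimes P^{-1})$ has no $H^1$ for general $P$. This proves the first statement.

Let $Z$ be a smooth fibre of genus $g$, and put $a=(H.Z)\geq1$. The stack has dimension $3g-3$. We have $H^1(G)\neq0$ if and only if $G'=G^\vee\otimes\omega_Z$ has a nonzero section $s$. The determinant $\Lambda'$ of $G'$ is fixed, of degree $2g-2-a$. If $s$ vanishes exactly on a divisor $D$ of degree $d\geq 0$, then $G'$ is an extension of $\Lambda'(-D)$ by $\cO_Z(D)$. Hence the pairs $(G',s)$ with given $d$ form a stack of dimension
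\[
 d-\chi\bigl(\Lambda'^{-1}(2D)\bigr)=3g-3-a-d .
\]
Forgetting $s$ lowers the dimension by at least one, as $s$ can be scaled. The codimension is therefore at least $a+1\geq2$.
\end{proof}

\section{Deformations and a test for admissibility}\label{sec: deformations}

\subsection{Complete families}
Let $F$ be a torsion-free sheaf of rank $2$. Its deformations with fixed determinant have tangent space $\Ext^1(F,F)_0$ and obstructions in
\[
 \Ext^2(F,F)_0\simeq\Hom(F,F(K))_0^\vee;
\]
see \cite{Artamkin} or \cite[\S4.5]{HL}. If the latter space is zero, the stack of sheaves with this determinant is smooth at $F$. A chart gives a flat family $\{F_t\}_{t\in T}$ containing $F$, over a smooth irreducible variety, whose Kodaira--Spencer maps to $\Ext^1(F_t,F_t)_0$ are surjective. We call it a \emph{complete family}.

Suppose that $F$ is locally free and that $H^2(\ad F(-Z))=0$ for an effective divisor $Z$. Then $H^2(\ad F)=0$, and $H^1(\ad F)\to H^1(\ad F\vert_Z)$ is surjective. After shrinking $T$ so that all $F_t$ satisfy the same hypotheses, the restriction morphism
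\begin{equation}\label{eq: restriction}
 T\longrightarrow\Bun(Z,\det F\vert_Z)
\end{equation}
is smooth. The usual Serre construction with general points supplies such bundles.

\begin{lemma}\label{lem: Serre}
For any divisors $\Lambda$ and $B$, there is a rank $2$ bundle $V$ with $\det V=\Lambda$ and $H^2(\ad V(-B))=0$.
\end{lemma}
\begin{proof}
Put $N=K+B$ and $M=\Lambda+2mA$, with $m$ so large that $H^0(N-M)=0$. Let $W$ be a large finite set of general points. Then no nonzero section of $N$ or $M+N$ vanishes on $W$, and no nonzero section of $K+M$ vanishes on all but one point of $W$. By the Cayley--Bacharach criterion \cite[Theorem~5.1.1]{HL}, there is a locally free extension
\[
 0\to\cO_X(-mA)\xrightarrow{\,s\,}V\to\cI_W(\Lambda+mA)\to0 .
\]
We must show that a traceless map $\varphi\colon V\to V(N)$ is zero.

The section $s\wedge\varphi(s)$ of $M+N$ vanishes on $W$, hence is zero. So $\varphi(s)=\lambda s$ for some $\lambda\in H^0(N)$. The map $\varphi-\lambda$ factors through $\cI_W(\Lambda+mA)$, and the induced map extends to $\cO_X(\Lambda+mA)$ because $V$ is locally free. Thus $\varphi-\lambda$ vanishes at the points of $W$, and so does its trace $-2\lambda$. It follows that $\lambda=0$. Now $\varphi$ induces zero on both the subsheaf and the quotient, so it is given by an element of $H^0(N-M)=0$.
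\end{proof}

\subsection{Removing the sections}
The next proposition combines the elementary modifications used in \cite{CH} with the smoothing argument of \cite{Artamkin}. It requires neither stability nor a bound on $c_2$.

\begin{proposition}\label{prop: test}
Let $H$ be ample. Suppose that a rank $2$ bundle $F$ satisfies
\[
 \det F=K+H,\qquad H^1(F)=H^2(F)=H^2(\ad F)=0 .
\]
Then $H$ is admissible.
\end{proposition}
\begin{proof}
A nonzero section of $F$ is nonzero at a general point. So we can successively choose distinct points $x_1,\dots,x_k$ and quotients $F\to\CC_{x_i}$ such that $H^0(F)\to\bigoplus\CC_{x_i}$ is bijective. The kernel $F'$ of $F\to\bigoplus\CC_{x_i}$ is cohomologically trivial and has determinant $K+H$. By semicontinuity, it suffices to deform $F'$ to a vector bundle with the same determinant.

The sheaf $\mathcal A$ of traceless endomorphisms of $F'$ is a subsheaf of finite colength in $\ad F$. Hence $H^0(\mathcal A(K))=0$ and $H^2(\mathcal A)=0$. The first vanishing says that $F'$ has a complete family. By the second and the local-to-global spectral sequence, the map
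\begin{equation}\label{eq: local to global}
 \Ext^1(F',F')_0\longrightarrow\bigoplus_i\Ext^1_{\cO_{X,x_i}}(F'_{x_i},F'_{x_i})
\end{equation}
is surjective.

In local coordinates $u,v$ at $x_i$, the sheaf $F'\simeq\mathfrak m\oplus\cO$ is the cokernel of $(u,v,0)\colon\cO\to\cO^3$. A deformation over a smooth curve with parameter $t$ is locally the cokernel of $(u+t\alpha,\,v+t\beta,\,t\gamma)$. The component of its Kodaira--Spencer class in $\Ext^1(\mathfrak m,\cO)=\CC$ is the value of $\gamma$ at $(x_i,0)$. By \eqref{eq: local to global}, we can choose a curve in the complete family for which all these values are nonzero. The total sheaf is then locally free on a punctured neighbourhood of each $(x_i,0)$. As $X$ is proper, the general member is locally free.
\end{proof}

\section{Existence theorem and its proof}\label{sec: existence}

\subsection{Adding fibres}

\begin{proposition}\label{prop: fibres}
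Let $\pi\colon X\to\Delta$ be a fibration with fibre $\Phi$, and let $H_0$ be ample. There is $n_0$ such that every $H\equiv H_0+n\Phi$ with $n\geq n_0$ is admissible.
\end{proposition}
\begin{proof}
Let $H'$ be any ample divisor.
\begin{description}
\item[Step 1] We find a rank $2$ bundle $F$ with $\det F=K+H'$, $H^2(\ad F)=0$, and $H^1(F\vert_C)=0$ for every fibre $C$.

Let $B$ be the pullback of a divisor of large degree on $\Delta$, so that $\lvert B-C\rvert\neq\emptyset$ for every fibre $C$. By Lemma~\ref{lem: Serre}, there is a complete family $\{F_t\}_{t\in T}$ of bundles with determinant $K+H'$ and $H^2(\ad F_t(-B))=0$. Then $H^2(\ad F_t(-C))=0$, so \eqref{eq: restriction} is smooth for every fibre $Z=C$. Consider the closed set
\[
 \Sigma=\bigl\{(t,b)\in T\times\Delta: H^1(F_t\vert_{\pi^{-1}(b)})\neq0\bigr\}.
\]
By Proposition~\ref{prop: curves}, its fibre over $b$ has codimension at least $1$ in $T$ for all $b$, and at least $2$ for all but finitely many $b$. Thus $\dim\Sigma<\dim T$, and we may take $F=F_t$ with $t$ general.

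\item[Step 2] We have $R^1\pi_*F=0$. By Serre vanishing on $\Delta$, there is $m_0$ such that $F(m_0\Phi)$ has no higher cohomology. For $P$ in a Zariski neighbourhood $U$ of $0\in\Pic^0X$, we still have
\[
 H^1(F(P+m_0\Phi))=H^2(F(P+m_0\Phi))=H^1(F(P)\vert_\Phi)=0 .
\]
Since $\cO_\Phi(\Phi)$ is trivial, induction on $m$ shows that $F(P+m\Phi)$ has no higher cohomology for all $m\geq m_0$. By Proposition~\ref{prop: test}, the divisor $H'+2P+2m\Phi$ is admissible for $P\in U$ and $m\geq\max\{m_0,0\}$.

\item[Step 3] The set $H'+2U$ is an open neighbourhood of $H'$ in the Picard scheme. The line bundles numerically equivalent to $H_0$ or to $H_0+\Phi$ form a scheme of finite type, so finitely many such neighbourhoods cover them. Take the largest of the corresponding $m_0$, and apply {\sf Step 2} to $H-2\lfloor n/2\rfloor\Phi$. \qedhere
\end{description}
\end{proof}

\begin{example}\label{ex: special}
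Let $X\subset\PP^1\times\PP^2$ be a general surface of bidegree $(1,d)$ with $d\geq4$. It is the blow-up of $\PP^2$ at the base points of a pencil of curves of degree $d$. Let $\ell$ be the pullback of a line and $\Phi$ a fibre over $\PP^1$. For $n\geq1$, the divisor $H=\ell+n\Phi$ is very ample, and
\[
 H^2=2nd+1,\qquad(K.H)=nd(d-3)-3,\qquad\chi(H)=3+\tfrac12nd(5-d).
\]
As $h^0(H)\geq3n+3$, we have $h^1(H)\geq n$. Also $(K.H)/H^2$ tends to $\frac12(d-3)$. Nevertheless $H$ is admissible for $n\gg0$.
\end{example}

\subsection{Negative definite configurations}
Let $\mathcal S$ be a finite, possibly empty, set of irreducible curves with negative definite intersection matrix. Fix an effective divisor $Z$ supported on $\mathcal S$ such that $(Z.E)<0$ for all $E\in\mathcal S$. Every $E\in\mathcal S$ then occurs in $Z$.

\begin{proposition}\label{prop: Fujita}
There is a divisor $B$ with the following property. If $H$ is ample and $H-B-2jZ$ is nef for some integer $j\geq0$, then $H$ is admissible.
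\end{proposition}
\begin{proof}\
\begin{description}
\item[Step 1] We find $j_0\geq1$ such that, for every vector bundle $F$ on $X$,
\begin{equation}\label{eq: thickening}
 H^1(F\vert_{j_0Z})=0\quad\Longrightarrow\quad H^1(F\vert_{jZ})=0\ \text{ for all }j .
\end{equation}
The sheaf $\cO_Z(-jZ)$ has a filtration with quotients $M=\cO_E(-jZ-Y)$, where $E\in\mathcal S$ and $0\leq Y<Z$. Choose $j_0$ so that $\deg M\geq p_a(E)$ whenever $j\geq j_0$. Each such $M$ has a nonzero section, so $H^1(F\otimes M)$ is a quotient of $H^1(F\vert_E)$, and hence of $H^1(F\vert_{j_0Z})$. This gives \eqref{eq: thickening} for $j\geq j_0$ by induction. For $j<j_0$, the group $H^1(F\vert_{jZ})$ is itself a quotient of $H^1(F\vert_{j_0Z})$.

\item[Step 2] The group $\Pic X/2\Pic X$ is finite. For each $\Lambda$ in a set of representatives, Lemma~\ref{lem: Serre} gives a bundle $V_\Lambda$ with determinant $\Lambda$ and $H^2(\ad V_\Lambda(-j_0Z))=0$. By Fujita's vanishing theorem \cite[Theorem~1.4.35]{Laz}, there is $m$ such that $V_\Lambda(mA+N)$ has no higher cohomology for all these $\Lambda$ and all nef $N$. Choose $B$ so that all the divisors $B+K-\Lambda-2mA$ are nef.

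\item[Step 3] Let $H$ and $j$ be as in the statement. Write $K+H=\Lambda+2N$ and put $F=V_\Lambda(N)$. The divisor
\[
 2(N-jZ-mA)=(H-B-2jZ)+(B+K-\Lambda-2mA)
\]
is nef, so $F(-jZ)$ has no higher cohomology. The same holds for a general member $F_t$ of a complete family containing $F$. By the smoothness of \eqref{eq: restriction} for $j_0Z$ and Proposition~\ref{prop: curves}, we also have $H^1(F_t\vert_{j_0Z})=0$. Now \eqref{eq: thickening} and the sequence
\[
 0\to F_t(-jZ)\to F_t\to F_t\vert_{jZ}\to0
\]
give $H^1(F_t)=H^2(F_t)=0$. Proposition~\ref{prop: test} applies to $F_t$. \qedhere
\end{description}
\end{proof}

\subsection{Limits of non-admissible divisors}
We need one observation about an extremal fibration. Take a smooth fibre together with all components of the reducible fibres. These curves span $\Phi^\perp$, and $[\Phi]$ is a combination of them with strictly positive coefficients. Therefore
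\begin{equation}\label{eq: interior}
 [\Phi]\text{ is interior, relative to }\Phi^\perp,\text{ to the cone of effective vertical classes.}
\end{equation}

\begin{proposition}\label{prop: limits}
Let $H_n$ be numerically distinct ample divisors, put $\lambda_n=(H_n.A)$, and assume $[H_n]/\lambda_n\to\xi$. If $\xi^2>0$, or if $\xi$ is proportional to the fibre $\Phi$ of an extremal fibration, then some $H_n$ is admissible.
\end{proposition}
\begin{proof}
Only finitely many nef integral classes have bounded degree, so $\lambda_n\to\infty$. We pass to subsequences freely.

Given a negative definite set $\mathcal S$, take $Z$ and $B$ as in Proposition~\ref{prop: Fujita}. Fix $j\geq0$ with $(B+2jZ\mathbin.E)\leq0$ for all $E\in\mathcal S$, and put
\[
 M_n=H_n-B-2jZ .
\]
Then $M_n$ is positive on the curves of $\mathcal S$, and $[M_n]/\lambda_n\to\xi$. If $M_n$ is nonnegative on the remaining curves, then $H_n$ is admissible.
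\begin{description}
\item[Case 1] $\xi^2>0$. The class $\xi$ is nef and big, so there is an effective $\RR$-divisor $D$ with $\xi-[D]$ ample. Let $\mathcal S$ consist of the curves orthogonal to $\xi$. They are components of $D$, and their intersection matrix is negative definite by the Hodge index theorem. For $n\gg0$, the class $[M_n]/\lambda_n-[D]$ is ample, so $M_n$ is positive on every curve not contained in $D$. It is also positive on the finitely many components of $D$ outside $\mathcal S$, because $\xi$ is.

\item[Case 2] $\xi$ is proportional to $[\Phi]$, and $(H_n.\Phi)\to\infty$. After passing to a subsequence, we can select in each reducible fibre a component $E$ with $(H_n.E)\to\infty$. Let $\mathcal S$ consist of the other components of these fibres. It is negative definite by Zariski's lemma. For $n\gg0$, the divisor $M_n$ is positive on all vertical curves. Write
\[
 [M_n]=\alpha_n[A]+R_n,\qquad\alpha_n=\frac{(M_n.\Phi)}{(A.\Phi)}>0,\qquad R_n\in\Phi^\perp .
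\]
Since $\alpha_n/\lambda_n\to0$, we have $R_n/\lambda_n\to\xi$. By \eqref{eq: interior}, $R_n$ is the class of an effective vertical $\RR$-divisor for $n\gg0$. Hence $M_n$ is positive on the non-vertical curves as well.

\item[Case 3] $\xi$ is proportional to $[\Phi]$, and $(H_n.\Phi)$ is bounded. Then the degrees of $H_n$ on the vertical curves are bounded, and we may assume that they do not depend on $n$. By extremality, $[H_n-H_1]\in(\Phi^\perp)^\perp=\RR[\Phi]$. The group $\ZZ[\Phi]$ has finite index among the integral classes on this line. So we may assume $H_n\equiv H_1+m_n\Phi$ with integers $m_n\to\infty$, and Proposition~\ref{prop: fibres} applies. \qedhere
\end{description}
\end{proof}

This completes the proof of Theorem~\ref{thm: general}. On a Mori dream surface, the effective cone is generated by finitely many curves, and the nef cone by finitely many semiample divisors \cite{HK}. The torsion subgroup of $\Pic X$ is finite, and it consists of the numerically trivial divisors.

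\begin{lemma}\label{lem: MDS}
A Mori dream surface has finitely many fibrations, and all are extremal. Every nonzero nef class $\xi\in N^1(X)_\RR$ with $\xi^2=0$ is proportional to the fibre of one of them.
\end{lemma}
\begin{proof}
If $\xi$ is a sum of two nef classes, both are orthogonal to $\xi$, hence proportional to $\xi$ by the Hodge index theorem. So $\xi$ spans one of the finitely many extremal rays of the nef cone. A semiample generator of this ray defines a fibration. By duality of polyhedral cones, $\xi^\perp$ meets the effective cone in a facet. This facet spans $\xi^\perp$ and is generated by curves, which are vertical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}\,(1)]
Infinitely many non-admissible ample divisors would give infinitely many numerical classes. The nef classes of $A$-degree $1$ form a compact set, so a subsequence of their rays would converge to the ray of a nef class. Lemma~\ref{lem: MDS} and Proposition~\ref{prop: limits} give a contradiction.
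\end{proof}

\section{Cohomologically trivial divisors}\label{sec: line bundles}

Let $\mathcal T\subset\Pic X$ be the set of cohomologically trivial divisors. On a primary Burniat surface, its members of large degree lie on lines parallel to the fibre classes \cite[Corollary~5.3]{Cho}. Related descriptions are known in the toric case \cite{Wang,ABKW}. The same picture holds on every Mori dream surface.

\begin{proposition}\label{prop: trivial divisors}
If $X$ is a Mori dream surface, then $\mathcal T$ is the union of a finite set and finitely many sets $L+\ZZ\Phi$, where $\Phi$ is the fibre of a fibration $\pi$ and $\pi_*L=R^1\pi_*L=0$.
\end{proposition}
\begin{proof}
For $L\in\mathcal T$, put $D=2L-K$. By Riemann--Roch, $D^2$ equals the constant $\sigma=K^2-8\chi(\cO_X)$.

Fix a fibration $\pi$. Its base is $\PP^1$, as $q=0$. The intersection form on $\Phi^\perp/\RR[\Phi]$ is negative definite, so the $L\in\mathcal T$ with $(D.\Phi)=0$ lie in finitely many cosets of $\ZZ\Phi$. By the Leray spectral sequence, $L+n\Phi\in\mathcal T$ if and only if $(\pi_*L)(n)$ and $(R^1\pi_*L)(n)$ are cohomologically trivial. A coherent sheaf on $\PP^1$ with two cohomologically trivial twists is zero. Hence a coset containing two members of $\mathcal T$ is contained in $\mathcal T$ and has the stated form.

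Since there are finitely many fibrations, it remains to exclude an infinite sequence of distinct $L_n\in\mathcal T$ such that $D_n=2L_n-K$ is orthogonal to no fibre. Replacing $L_n$ by $K-L_n$ if necessary, we assume $\lambda_n:=(D_n.A)\geq0$. By the Hodge index theorem, $\lambda_n\to\infty$ and $[D_n]/\lambda_n$ is bounded. So we may assume that $[D_n]/\lambda_n\to\xi$, where $\xi^2=0$ and $(\xi.A)=1$. In particular $\xi$ is pseudoeffective. We reach a contradiction by showing that some $L_n$ is effective.
\begin{description}
\item[Case 1] $\xi$ is big. Choose big effective divisors $G_i$ which form a basis of $N^1(X)_\RR$ and have $\xi$ in the interior of their cone. They generate a subgroup of finite index in $\Pic X$. Along a subsequence, $L_n=L'+\sum m_{i,n}G_i$ with $L'$ fixed. All $m_{i,n}$ tend to $\infty$, because $[L_n]/\lambda_n\to\xi/2$. By Kodaira's lemma, $L'+m\sum G_i$ is effective for some $m$, and so is $L_n$ for $n\gg0$.

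\item[Case 2] $\xi$ is not big. Then $\xi$ is orthogonal to a nonzero nef class, and is proportional to it by the Hodge index theorem. By Lemma~\ref{lem: MDS}, $\xi$ is a positive multiple of the fibre $\Phi$ of an extremal fibration $\pi$. Let $g$ be the genus of $\Phi$, and let $\eta$ be a real class with $\eta^2=0$ and $(\eta.\Phi)=1$. Write
\[
 [D_n]=e_n\eta+y_n[\Phi]+R_n,\qquad R_n\perp\eta,\Phi .
\]
Here $e_n=(D_n.\Phi)$ is a nonzero integer, and $y_n\to+\infty$. Since $\sigma=2e_ny_n+R_n^2\leq2e_ny_n$, we have $e_n>0$ for $n\gg0$. This means $(L_n.\Phi)\geq g$.

Choose integers $j_n\geq0$ with $g\leq(L_n-j_nA\mathbin.\Phi)<g+(A.\Phi)$. Then $j_n/\lambda_n\to0$. By \eqref{eq: interior}, there are effective vertical divisors $G_i$ which form a basis of $\Phi^\perp$ and have $[\Phi]$ in the interior of their cone. Along a subsequence,
\[
 L_n=L'+j_nA+\textstyle\sum m_{i,n}G_i
\]
with $L'$ fixed and all $m_{i,n}\to\infty$. As $(L'.\Phi)\geq g$, the sheaf $\pi_*L'$ is nonzero, so $L'+m\Phi$ is effective for all large $m$. A positive multiple of $\Phi$ is linearly equivalent to a positive integral combination of the $G_i$. Hence $L_n$ is effective for $n\gg0$. \qedhere
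\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}\,(2)]
An ample divisor $H$ admits an Ulrich line bundle if and only if $H=L-L'$ with $L,L'\in\mathcal T$. Apply Proposition~\ref{prop: trivial divisors}.
\end{proof}

\section{Application to primary Burniat surfaces}\label{sec: Burniat}

Let $X$ now be a primary Burniat surface, so that $p_g=q=0$ and $K^2=6$. We use the following facts from \cite[Section~2 and Proposition~4.2]{Cho}. The numerical lattice has an orthogonal basis $h,e_1,e_2,e_3$ with $h^2=1$, $e_i^2=-1$ and $[K]=3h-e_1-e_2-e_3$. There are six smooth elliptic curves, with classes
\begin{gather*}
 [A_0]=e_1,\qquad[B_0]=e_2,\qquad[C_0]=e_3,\\
 [A_3]=h-e_2-e_3,\qquad[B_3]=h-e_1-e_3,\qquad f:=[C_3]=h-e_1-e_2 .
\end{gather*}
A divisor is nef if it is nonnegative on these. For $k=1,2$ there are smooth curves $A_k,B_k,C_k$ of genus $2$, with classes $h-e_2$, $h-e_3$, $h-e_1$. By \cite[Table~1]{Cho}, the torsion subgroup of $\Pic X$ is generated by
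\begin{equation}\label{eq: torsion}
 A_k-(C_0+A_3),\qquad B_k-(A_0+B_3),\qquad C_k-(B_0+C_3)\qquad(k=1,2).
\end{equation}

Let $\mathcal E$ be either of the two Ulrich bundles for $H=3K$ compared in \cite[Theorem~5.6 and Remark~5.7]{Cho}. It fits into a sequence
\begin{equation}\label{eq: two bundles}
 0\to\cO_X(-D)\to\mathcal E(-5K)\to\cI_Z(D)\to0,
\end{equation}
where $Z$ consists of $14+D^2$ general points. For Casnati's bundle, $D=K$ and there are $20$ points. For Cho's bundle, $D=D_*:=2K-D_1$ with $[D_1]=5h-e_2-4e_3$. Thus $[D_*]=f+2e_3-e_1$, and there are $6$ points.

We connect these bundles through torsion-free sheaves. Let $\cU$ be the smooth stack of rank $2$ torsion-free sheaves $S$ with trivial determinant, $c_2(S)=14$ and $\Ext^2(S,S)_0=0$. Its connected components are irreducible. For a divisor $D$ with $14+D^2\geq0$, the subsheaves of colength $14+D^2$ in $\cO_X(-D)\oplus\cO_X(D)$ are parametrized by a Quot scheme, which is irreducible \cite[Theorem~6.A.1]{HL}. If some of them belong to $\cU$, they therefore determine one component $\cU(D)=\cU(-D)$.

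For disjoint finite subschemes $Y,Z$ and $S=\cI_Y(-D)\oplus\cI_Z(D)$, Serre duality and $p_g=0$ give
\begin{equation}\label{eq: split obstruction}
 \Ext^2(S,S)^\vee=H^0(\cI_Z(K+2D))\oplus H^0(\cI_Y(K-2D)).
\end{equation}

\begin{lemma}\label{lem: move}
Let $C$ be one of the above elliptic curves with $(D.C)\geq0$, or one of the above genus $2$ curves with $(D.C)\geq1$. Put $D'=D-C$, and assume
\begin{equation}\label{eq: move}
 h^0(K+D+D')+g(C)+h^0(K-2D')\leq14+D'^2 .
\end{equation}
Then $\cU(D)$ and $\cU(D')$ are defined and equal.
\end{lemma}
\begin{proof}
The line bundle $\cO_C(2D-C)$ has degree $D^2-D'^2\geq g(C)$, so it is represented by an effective divisor $W$ on $C$. Choose disjoint sets $Y,Z$ of general points of $X\setminus C$ with $\lvert Y\rvert=h^0(K-2D')$ and $\lvert Y\rvert+\lvert Z\rvert=14+D'^2$. Put
\[
 S=\cI_Y(-D)\oplus\cI_{Z\cup W}(D),\qquad S'=\cI_Y(-D')\oplus\cI_Z(D').
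\]
Both have $c_2=14$. The sequence
\[
 0\to\cO_X(K+D+D')\to\cI_W(K+2D)\to\omega_C\to0
\]
and \eqref{eq: move} show that $h^0(\cI_W(K+2D))\leq\lvert Z\rvert$. Also $h^0(K+2D')\leq h^0(K+D+D')\leq\lvert Z\rvert$, and $h^0(K-2D)\leq h^0(K-2D')=\lvert Y\rvert$. As the points are general, \eqref{eq: split obstruction} gives $S,S'\in\cU$.

Both sheaves contain $G=\cI_Y(-D)\oplus\cI_Z(D')$, and the quotients $\cO_C(D)(-W)$ and $\cO_C(C-D)$ are isomorphic. So $S$ and $S'$ belong to the flat family parametrized by the vector space $\Ext^1(\cO_C(C-D),G)$. The members lying in $\cU$ form an open, hence irreducible, subset of this space.
\end{proof}

\begin{lemma}\label{lem: path}
The components $\cU(K)$ and $\cU(D_*)$ are defined and equal.
\end{lemma}
\begin{proof}
Table~\ref{table: moves} lists moves $D\mapsto D'=D-C$, with upper bounds $u\geq h^0(K+D+D')$ and $v\geq h^0(K-2D')$. The bounds hold for every $D$ in the given numerical class, and $i\neq j$ are arbitrary indices.
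\begin{table}[h!]
\[
\begin{array}{c|c|c|c|ccc|c}
 & [D] & [C] & [D'] & u & g(C) & v & 14+D'^2\\ \hline
1 & [K] & h-e_1-e_3 & 2h-e_2 & 16&1&0&17\\
2 & 2h-e_2 & e_3 & 2h-e_2-e_3 & 11&1&0&16\\
3 & 2h-e_2-e_3 & h-e_2-e_3 & h & 8&1&3&15\\ \hline
4 & h & e_j & h-e_j & 6&1&3&14\\
5 & h-e_j & h-e_i-e_j & e_i & 6&1&3&13\\
6 & h & h-e_i & e_i & 6&2&3&13\\ \hline
7 & -e_3 & f & -f-e_3 & 3&1&4&12\\
8 & -f-e_3 & e_3 & -f-2e_3 & 3&1&4&9\\
9 & f+2e_3 & e_1 & [D_*] & 4&1&0&6
\end{array}
\]
\caption{Moves satisfying the hypotheses of Lemma~\ref{lem: move}}\label{table: moves}
\end{table}
\begin{description}
\item[Step 1] We verify the bounds. Suppose that $N$ is nef and big, and that $K+N-M$ is numerically equivalent to an effective divisor. Kawamata--Viehweg vanishing then gives
\[
 h^0(M)\leq1+\tfrac12(N\mathbin.N+K).
\]
The entries $16$, $11$, $8$ come from $N=D+D'$. The bounds $6$ come from $[N]=2h$, and the bounds $3$ from $[N]=h$.

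For the bounds $4$, it suffices to treat $[M]=[K]+af+be_3$ with $a,b\geq0$. Here $(M.C_3)=1-a$ and $(M.C_0)=1-b$, so removing fixed components reduces us to $a,b\leq1$. Then we take $[N]=2h-e_1-e_2$.

The zeros hold because $K-2D'$ is negative on a nef class, namely $h$ in rows 1 and 2, and $h-e_3$ in row 9.

\item[Step 2] We remove the dependence on torsion. Let $[D]=h$ and $\tau=A_k-(C_0+A_3)$. Rows 4, 5 and 6 give
\[
 \cU(D)=\cU(D-C_0-A_3)=\cU(D+\tau-A_k)=\cU(D+\tau).
\]
The other generators in \eqref{eq: torsion} are treated in the same way. So all divisors of class $h$ define one component, which is $\cU(K)$ by rows 1--3.

\item[Step 3] By rows 4 and 5, all divisors of class $e_3$ also define $\cU(K)$. Rows 7--9 and the equality $\cU(D)=\cU(-D)$ extend this to all divisors of class $[D_*]$. \qedhere
\end{description}
\end{proof}

\begin{theorem}\label{thm: Burniat}
The two bundles in \eqref{eq: two bundles} are smooth points of the same irreducible component of the moduli space of Ulrich bundles on $(X,3K)$. This component has dimension $53$.
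\end{theorem}
\begin{proof}
We have $h^0(3K)=19$ and $h^0(-K)=0$. By {\sf Step 1} above, $h^0(K+2D_*)\leq4$ and $h^0(K-2D_*)=0$. In both cases, \eqref{eq: split obstruction} shows that $\cO_X(-D)\oplus\cI_Z(D)$ lies in $\cU(D)$. Scaling the extension class in \eqref{eq: two bundles} specializes $\mathcal E(-5K)$ to this sheaf. Hence $\mathcal E(-5K)$ lies in $\cU(D)$, which equals $\cU(K)$ by Lemma~\ref{lem: path}.

The sheaves $S\in\cU(K)$ for which $S(5K)$ is an Ulrich bundle form an open, hence smooth and irreducible, substack. They are all stable: otherwise $S(5K)$ would be an extension of Ulrich line bundles \cite[Theorem~2.9]{CHGS}, and there are none \cite[Theorem~5.5]{Cho}. They thus give a smooth irreducible open subset of the moduli space, of dimension $4\cdot14-3\chi(\cO_X)=53$.
\end{proof}

\begin{remark}
Our arguments leave two questions open. First, we do not know whether the whole moduli space in Theorem~\ref{thm: Burniat} is irreducible. Second, Theorem~\ref{thm: general}\,(2) does not control the isotropic nef rays which do not come from extremal fibrations. In particular, we have not proved that on an arbitrary surface every very ample divisor of sufficiently large degree is admissible.
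\end{remark}

\end{document}
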